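\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,amsfonts,fullpage}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}

\def\D{\mathbb{D}}

\begin{document}
\title{A short proof of G\"unt\"urk's theorem on power series\\ with $\pm 1$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"unt\"urk proved that every power series with coefficients in
$[-\mu,\mu]$, $\mu<1$, agrees with some power series with coefficients
$\pm1$ up to an error $O(e^{-C/|1-z|})$ as $z\to1$ non-tangentially.
We give a short, self-contained proof with explicit constants. We keep
his rounding algorithm, but replace his theta function by the bounded
function $e^{-\delta/(1-z)}$. The only tools then needed are Parseval's
identity and the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

In Konyagin's ``fair duel'' problem, two players fire at each other in
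an order fixed beforehand, and each shot is fatal with the same small
probability $\epsilon$. If the sign $q_n=\pm1$ records who fires at time
$n$, then their chances of winning differ by the \emph{bias}
$$
B_q(\epsilon)=\epsilon\sum_{n=0}^\infty q_n(1-\epsilon)^n .
$$
One wants a single order $q$ whose bias vanishes as quickly as possible
when $\epsilon\to0$. Always giving the next shot to the player who is
behind leads, in the limit of small $\epsilon$, to the Thue--Morse
sequence \cite{CD}. G\"unt\"urk \cite{G05} showed that this sequence is
far from the best one, and that a bias of $O(e^{-c/\epsilon})$ can be
achieved. This is the case $f\equiv0$, $M=1$ of his approximation theorem.

\begin{theorem}[G\"unt\"urk {\cite[Theorem 1]{G05}}]\label{main}
Given $0\le\mu<1\le M<\infty$, put
$\mathscr{R}_M:=\{z\in\mathbb{C}:|1-z|\le M(1-|z|)\}$.
There are positive constants $C_1,C_2$, depending only on $\mu$ and $M$,
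with the following property. Whenever $f(z)=\sum_{n\ge0}a_nz^n$ has all
its coefficients in $[-\mu,\mu]$, one can choose $q_n\in\{-1,+1\}$ so that
$Q(z)=\sum_{n\ge0}q_nz^n$ satisfies
$$
|f(z)-Q(z)|<C_1e^{-C_2/|1-z|},\qquad z\in\mathscr{R}_M\setminus\{1\}.
$$
\end{theorem}

As explained in \cite{G05}, a lower bound of Borwein, Erd\'elyi and
K\'os \cite[Theorem 5.1]{BEK} shows that only the constants in this
estimate can be improved. We shall not use that bound.

The only earlier proof of Theorem \ref{main} known to us is the original
one. It starts from a rounding algorithm of sigma-delta type
(see also \cite{G03}), which reduces the problem in a few lines to finding
a power series $H$ with two properties: its coefficients have a small
absolute sum, and it is exponentially small near $z=1$. Nearly all the
work lies in producing $H$. In \cite{G05} it is a primitive of a Jacobi
theta function. Its coefficient sum and its zero at $1$ are obtained from
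two partial fraction expansions of hyperbolic functions. Its decay is
obtained from Poisson summation, analytic continuation, and a geometric
lemma on the logarithm in $\mathscr{R}_M$.

We retain G\"unt\"urk's algorithm, whose analysis is repeated in full
below, and his idea of taking $H$ to be a primitive. Our observation is
that nothing need be known about the individual coefficients of $H$. If
the maximum modulus of $H'$ in the disc is close to $|H'(0)|$, then
Parseval's identity controls them all at once. We may therefore take $H'$
to be a multiple of $e^{-\delta/(1-z)}$, whose decay can be read off from
its formula. None of the steps just listed is then needed.

The ingredients of this observation are classical. Up to a constant
factor, $e^{-\delta/(1-z)}$ is an atomic singular inner function, and
combining Parseval's identity with Cauchy--Schwarz is the textbook way to
show that a smooth function has an absolutely convergent Fourier series.
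Polyanskiy, Suresh and Wu \cite{PSW} used functions of the same kind,
together with a bound on coefficient sums through the derivative, to prove
lower bounds for population recovery.

\section{Proof of Theorem \ref{main}}\label{proof}

Let $\D$ be the open unit disc, and define $\eta\in(0,\frac13]$ and
$\delta>0$ by
$$
\eta=\frac{1-\mu}{3},\qquad e^{2\delta}=1+\eta^2 .
$$
We prove the theorem with $C_1=2M$ and $C_2=\delta/M$.

We begin with the rounding algorithm. Suppose that
$H(z)=1-\sum_{k\ge1}h_kz^k$ has real coefficients and that
\begin{equation}\label{adm}
\sum_{k=1}^\infty|h_k|\le2-\mu .
\end{equation}
For $n=0,1,2,\dots$ in turn, set
$$
w_n=a_n+\sum_{k=1}^nh_kv_{n-k},\qquad
q_n=\begin{cases}+1,&w_n\ge0,\\-1,&w_n<0,\end{cases}
\qquad v_n=w_n-q_n .
$$
If $|v_j|\le1$ for all $j<n$, then $|w_n|\le2$ by (\ref{adm}), and so
$|v_n|\le1$. Thus $|v_n|\le1$ for every $n$. Comparing coefficients shows
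that $f(z)-Q(z)=H(z)\sum_{n\ge0}v_nz^n$, whence
\begin{equation}\label{red}
|f(z)-Q(z)|\le\frac{|H(z)|}{1-|z|},\qquad z\in\D .
\end{equation}

To construct $H$, consider
$$
S(z):=\exp\left(\delta-\frac{\delta}{1-z}\right)
=1+\sum_{n=1}^\infty s_nz^n,\qquad z\in\D,
$$
whose coefficients are real. Since
\begin{equation}\label{re}
\Re\,\frac1{1-z}=\frac{1-\Re z}{|1-z|^2}\ge\frac{1-|z|}{|1-z|^2}>0,
\end{equation}
we have $|S|^2\le e^{2\delta}=1+\eta^2$ in $\D$. Parseval's identity on
the circle $|z|=r$, with $r\to1$, gives $\sum_{n\ge1}s_n^2\le\eta^2$. By
the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\sum_{n=1}^\infty\frac{|s_n|}{n+1}
\le\eta\left(\sum_{n=1}^\infty\frac1{(n+1)^2}\right)^{1/2}\le\eta .
\end{equation}
Hence the primitive $P(z):=z+\sum_{n\ge1}s_nz^{n+1}/(n+1)$ of $S$ is
continuous on the closed disc, and $P(1)\ge1-\eta\ge\frac23$. We take
$$
H(z):=1-\frac{P(z)}{P(1)} .
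$$
This satisfies (\ref{adm}), because by (\ref{tail})
$$
\sum_{k=1}^\infty|h_k|\le\frac{1+\eta}{1-\eta}
=1+\frac{2\eta}{1-\eta}\le1+3\eta=2-\mu .
$$

It remains to bound $H(z)$ for $z\in\D$. Integrating $S$ along the segment
$1-u(1-z)$, $0<u\le1$, we get
$$
H(z)=\frac{P(1)-P(z)}{P(1)}
=\frac{e^\delta}{P(1)}\,(1-z)\int_0^1
\exp\left(-\frac{\delta}{u(1-z)}\right)du .
$$
As $\Re\frac1{1-z}>0$, the modulus of the integrand is largest at $u=1$.
Also $e^\delta/P(1)\le\frac32\sqrt{10/9}<2$. Therefore (\ref{red}) and
(\ref{re}) give
\begin{equation}\label{disc}
|f(z)-Q(z)|<2\,\frac{|1-z|}{1-|z|}\,
\exp\left(-\delta\,\frac{1-|z|}{|1-z|^2}\right),\qquad z\in\D .
\end{equation}
If $z\in\mathscr{R}_M\setminus\{1\}$, then $1-|z|\ge|1-z|/M>0$, so
$z\in\D$ and the right-hand side is at most $2Me^{-\delta/(M|1-z|)}$.
\hfill$\Box$

\section{Remarks}

The proof is complete, and does not depend on anything in this section.

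\subsection{The size of the constants}

The constants obtained in \cite{G05} are of order $(1-\mu)^{-3/2}M^3$ for
$C_1$ and $(1-\mu)/M$ for $C_2$. Our $C_1$ is of smaller order, but our
$C_2$ is only of order $(1-\mu)^2/M$. The substitution
$z\mapsto z^\sigma$, which also appears in \cite{G05}, removes this loss
and shows that Theorem \ref{main} holds with
\begin{equation}\label{better}
C_1=5M,\qquad C_2=\frac{1-\mu}{13M}.
\end{equation}

Indeed, let $\sigma=\lceil4/\eta\rceil\le13/(1-\mu)$, and replace $S$ by
$$
\widetilde S(z):=\exp\left(1-\frac1{1-z^\sigma}\right)
=1+\sum_{n=1}^\infty t_nz^{\sigma n}.
$$
Then $|\widetilde S|\le e$ in $\D$, so $\sum t_n^2\le e^2$, and in place
of (\ref{tail}) we have
$$
\sum_{n=1}^\infty\frac{|t_n|}{\sigma n+1}
\le\frac e\sigma\left(\sum_{n=1}^\infty\frac1{n^2}\right)^{1/2}
<\frac4\sigma\le\eta .
$$
Let $P$ be the primitive of $\widetilde S$ with $P(0)=0$, and let
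$H=1-P/P(1)$. As before, $P(1)\ge\frac23$ and (\ref{adm}) holds. For
$\zeta\in\D$, every term on the right of the identity
$$
\frac1{1-\zeta^\sigma}=\frac1\sigma\sum_{\omega^\sigma=1}\frac1{1-\omega\zeta}
$$
has positive real part. Keeping only $\omega=1$ gives
$|\widetilde S(\zeta)|\le e\cdot\exp\bigl(-\frac1\sigma\Re\frac1{1-\zeta}\bigr)$.
Integration along the same segment now yields (\ref{disc}) with $1/\sigma$
in place of $\delta$ and, since $3e/2<5$, with $5$ in place of $2$. This
proves (\ref{better}).

\subsection{The bias in the fair duel}

For $f\equiv0$ and $\mu=0$ the preceding construction has $\sigma=12$, and
produces an order $q$ with
$$
|B_q(\epsilon)|<5\epsilon\,e^{-1/(12\epsilon)},\qquad 0<\epsilon\le1 .
$$
Here the theta function keeps a numerical advantage: in
\cite[Section 3.1]{G05} it gives $\pi^2/24$ in place of $1/12$ in the
exponent.

\subsection{Extensions}

The series $Q$ of Section \ref{proof} does not depend on $M$, and
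(\ref{disc}) holds in the whole disc. The same $Q$ therefore approximates
$f$ along tangential paths too. If $1\le\alpha<2$ and
$0<|1-z|^\alpha\le M(1-|z|)$, then (\ref{disc}) gives
$$
|f(z)-Q(z)|<2M\,|1-z|^{1-\alpha}
\exp\left(-\frac{\delta}{M|1-z|^{2-\alpha}}\right),
$$
which tends to zero faster than any power of $|1-z|$ as $z\to1$.

\end{document}
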